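\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath,enumitem}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1. #2.} }

\title{Optimal packings of bounded degree trees via greedy embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joos, Kim, K\"uhn and Osthus proved that a dense quasi-random graph on $n$ vertices decomposes into any family of bounded degree graphs with the right number of edges, provided that slightly more than $n/2$ of these are trees which are neither very small nor almost spanning. Their theorem implies the tree packing conjecture and Ringel's conjecture for large trees of bounded degree. We give a short proof of it. Like the original proof, ours starts from the blow-up lemma for approximate decompositions. The exact decomposition is then obtained by greedy embeddings and Hall's theorem, with no use of the regularity lemma, Hamilton decompositions, random walks or designs. The main step is an elementary decomposition theorem for small rooted trees in graphs of linear minimum codegree.
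\end{abstract}
\maketitle

\section{Introduction}

A family $\cF$ of graphs \emph{packs} into a graph $G$ if $G$ contains copies of the members of $\cF$, no two of which share an edge. If in addition $e(\cF):=\sum_{F\in\cF}e(F)$ equals $e(G)$, then $G$ \emph{decomposes} into $\cF$. For bounded degree graphs there are very general theorems giving packings which cover almost all of $G$. Covering the last few edges is a separate problem, and its solutions tend to be long. Here we show that for families containing many trees it can be solved by elementary arguments.

\subsection{Packing trees into complete graphs}

The subject has been shaped by the following two conjectures.

\begin{conjecture}[Gy\'arf\'as and Lehel~\cite{GL}]\label{conj:GL}
If $T_i$ is a tree on $i$ vertices for each $i\in[n]$, then $K_n$ decomposes into $T_1,\dots,T_n$.
\end{conjecture}

\begin{conjecture}[Ringel~\cite{Rin}]\label{conj:R}
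If $T$ is a tree with $n$ edges, then $K_{2n+1}$ decomposes into copies of $T$.
\end{conjecture}

Approximate versions for bounded degree trees were obtained by B\"ottcher, Hladk\'y, Piguet and Taraz~\cite{BHPT}. Kim, K\"uhn, Osthus and Tyomkyn~\cite{KKOT} extended these to arbitrary bounded degree graphs, and Ehard and Joos~\cite{EJ} gave a shorter proof of a stronger form of their theorem. Joos, Kim, K\"uhn and Osthus~\cite{JKKO} proved both conjectures for bounded degree trees and large $n$. Conjecture~\ref{conj:R} has since been settled for all large $n$ by Montgomery, Pokrovskiy and Sudakov~\cite{MPS} and by Keevash and Staden~\cite{KS}. Janzer and Montgomery~\cite{JM} showed that linearly many of the largest trees in Conjecture~\ref{conj:GL} can always be packed.

\subsection{Quasi-random graphs}

An $n$-vertex graph is \emph{$(\eps,p)$-quasi-random} if each vertex has $(1\pm\eps)pn$ neighbours and any two vertices have $(1\pm\eps)p^2n$ common neighbours. Our aim is a short proof of the main theorem of~\cite{JKKO}.

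\begin{theorem}[Joos, Kim, K\"uhn and Osthus~\cite{JKKO}]\label{thm:main}
Given $\Delta\in\N$ and $\delta>0$, there exist $\eps>0$ and $N\in\N$ with the following property. Let $n\ge N$ and $p\in[0,1]$, and let $G$ be an $(\eps,p)$-quasi-random graph on $n$ vertices. Let $\cH$ and $\cT$ be families of graphs such that
\begin{enumerate}[label=\rm(\roman*)]
\item every member of $\cH\cup\cT$ has at most $n$ vertices and maximum degree at most $\Delta$,
\item every $T\in\cT$ is a tree with $\delta n\le|T|\le(1-\delta)n$,
\item $|\cT|\ge(1/2+\delta)n$, and
\item $e(\cH)+e(\cT)=e(G)$.
\end{enumerate}
Then $G$ decomposes into $\cH\cup\cT$.
\end{theorem}

For bounded degree trees and large $n$, Conjecture~\ref{conj:GL} follows on taking $\delta=1/10$, and Conjecture~\ref{conj:R} on taking $\delta=1/4$. We derive Theorem~\ref{thm:main} from the next result, in which the trees are small and the host graph need not be quasi-random. Its proof uses only Hoeffding's inequality and Hall's theorem.

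\begin{theorem}\label{thm:small}
Given $\Delta\ge3$ and $c>0$, the following holds if $\eta>0$ is sufficiently small and $n$ is sufficiently large in terms of $\eta$. Let $G$ be a graph on $n$ vertices in which any two vertices have at least $cn$ common neighbours. Let $\cF$ be a family of rooted trees of maximum degree at most $\Delta$ such that $e(\cF)=e(G)$ and $\eta n\le|F|\le\Delta\eta n$ for all $F\in\cF$. Suppose that each root is assigned to a vertex of $G$, and that no vertex receives more than $\sqrt n$ roots. Then $G$ has a decomposition into $\cF$ which respects this assignment.
\end{theorem}

\subsection{Earlier proofs and related work}

The proof of Theorem~\ref{thm:main} in~\cite{JKKO} combines the approximate decomposition theorems of~\cite{KKOT} with Szemer\'edi's regularity lemma, Hamilton decompositions of robust expanders and a random walk analysis. Ehard and Joos~\cite{EJ} observed that their theorem removes some of the preprocessing from that proof. A second route is due to Allen, B\"ottcher, Clemens and Taraz~\cite{ABCT} for graphs with many leaves, and to the same authors with Hladk\'y and Piguet~\cite{ABCHPT} for graphs with many bare paths. It allows degrees of order $n/\log n$, but it assumes a stronger form of quasi-randomness, and the second case relies on Keevash's theorems on designs.

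We also start from approximate decompositions (Theorems~\ref{thm:KKOT} and~\ref{thm:EJ}, each applied once). Some such input is to be expected, because $\cH$ may consist of arbitrary spanning graphs of bounded degree. Apart from these two theorems we quote only standard facts, and we use no lemma from~\cite{JKKO}.

We do use several ideas from~\cite{JKKO}:
\begin{itemize}
\item cutting off subtrees to be embedded in smaller and smaller vertex sets;
\item covering the edges at a vertex by leaves and vertices of degree two;
\item correcting parities with two leaves from each tree;
\item finishing with single leaves, which amounts to an orientation problem.
\end{itemize}
The removal of $\cH$ in Section~\ref{sec:H} also follows that paper. The underlying method of iterative absorption goes back to Knox, K\"uhn and Osthus~\cite{KKO}, and was developed for shrinking vertex sets in~\cite{BKLO,GKLMO}. What is new here is a greedy iteration step which accepts an arbitrary leftover graph, together with a one-step reduction to the setting where this step applies.

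\section{Outline of the argument}

\subsection{Small trees}

In iterative absorption, each round covers almost all of the current graph and then clears the remainder using a few edges from the graph of the next round. This damages the next graph, which must nevertheless be covered with an error much smaller than the damage. It is for this reason that the regularity lemma and robust expanders appear in~\cite{JKKO}.

The problem disappears when the trees are small. Trees on at most $s$ vertices can be packed greedily into \emph{any} graph until no subgraph of minimum degree $s$ is left. The remainder then has an orientation with outdegrees at most $s$. We cover the edges directed towards each vertex, one or two at a time, by tree vertices of degree at most two, and embed the rest of the trees involved into a smaller reserved set of vertices. Nothing is assumed about the graph being covered, so the procedure can be repeated. Once the reserved set has about $n^{1/3}$ vertices, we can afford one tree for every remaining edge, and Hall's theorem completes the proof of Theorem~\ref{thm:small}.

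\subsection{The general setting}

To reach the setting of Theorem~\ref{thm:small}, we fix a small set $W$ of linear size and cut off small subtrees from a few of the trees. There are far more of these subtrees than vertices in $W$. We pack almost everything else by one application of the blow-up lemma for approximate decompositions. This packing uses no edge inside $W$, and it deliberately leaves a sparse graph between $W$ and the other vertices. The covering procedure described above then clears all edges outside $G[W]$, except for at most one edge at each vertex. These last edges are covered by leaves, which is where we need $|\cT|>n/2$. Theorem~\ref{thm:small} deals with what is left of $G[W]$.

\subsection{Organisation of the paper}

Section~\ref{sec:prelim} contains notation and tools. The covering procedure is given in Section~\ref{sec:cover} and the iteration step in Section~\ref{sec:iter}. We prove Theorem~\ref{thm:small} in Section~\ref{sec:small} and Theorem~\ref{thm:main} in Section~\ref{sec:main}.

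\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions}

We write $a\ll b$ to mean that $a>0$ is sufficiently small in terms of $b$; longer hierarchies are read from right to left. The constants implicit in $O(\cdot)$ may depend on all the constants of the current hierarchy, but not on $n$. Families may have repeated members. From now on $\Delta\ge3$, which is no loss of generality, and \emph{all trees have maximum degree at most $\Delta$}.

The \emph{depth} of a vertex $x$ of a rooted tree $T$ is its distance from the root. We write $T(x)$ for the subtree formed by $x$ and its descendants, rooted at $x$. We build packings by \emph{placing} tree vertices at host vertices. A tree \emph{uses} the host vertices at which its vertices have been placed, and a host edge is \emph{covered} once it is the image of a tree edge.

\subsection{Probabilistic and regularity tools}

Hoeffding's inequality~\cite{Hoe} states that a sum $X$ of $k$ independent random variables with values in $[0,b]$ satisfies $\mathbb P[|X-\mathbb EX|\ge\lambda]\le2\exp(-2\lambda^2/(kb^2))$. The same bound holds with $b=1$ for a hypergeometric variable with sample size $k$. We always combine it with a union bound over polynomially many events.

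A bipartite graph with classes $A_1,A_2$ is \emph{$(\eps,p)$-super-regular} if each vertex of $A_i$ has $(p\pm\eps)|A_{3-i}|$ neighbours, and the density between $X_1\sub A_1$ and $X_2\sub A_2$ is $p\pm\eps$ whenever $|X_i|\ge\eps|A_i|$ for $i=1,2$. The following criterion is standard (see~\cite{DLR}).

\begin{proposition}\label{prop:codeg}
Suppose $1/q\ll\eps\ll\eps',p$. Consider a bipartite graph whose classes have size $q$ or $q+1$. If all degrees are $(p\pm\eps)q$ and any two vertices in the same class have $(p^2\pm\eps)q$ common neighbours, then the graph is $(\eps',p)$-super-regular.
\end{proposition}

\subsection{Approximate decompositions}

We need the blow-up lemma for approximate decompositions in two forms. The first serves only to remove $\cH$.

\begin{theorem}[{\cite[Theorem 1.2]{KKOT}}]\label{thm:KKOT}
Suppose $1/n\ll\eps\ll\alpha,p_0,1/\Delta$ and $p\ge p_0$. Let $G$ be an $(\eps,p)$-quasi-random graph on $n$ vertices. Let $\cH$ be a family of graphs with at most $n$ vertices and maximum degree at most $\Delta$ such that $e(\cH)=(1-\alpha)p\binom n2$. Then $\cH$ packs into $G$ so that the uncovered edges form a graph of maximum degree at most $4\alpha pn$.
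\end{theorem}

The second is the case of~\cite[Theorem 1.2]{EJ} with no pre-embedded vertices and no set testers. For a function $\omega$ and a set $X$ we write $\omega(X):=\sum_{x\in X}\omega(x)$.

\begin{theorem}[\cite{EJ}]\label{thm:EJ}
Suppose $1/q\ll\eps\ll\alpha$, $2\le r\le1/\alpha$ and $p\ge\alpha$. Let $R$ be a graph on $[r]$. Let $G$ be a graph with a vertex partition $V_1,\dots,V_r$ such that $|V_i|=(1\pm\eps)q$ for all $i$ and $G[V_i,V_j]$ is $(\eps,p)$-super-regular for all $ij\in E(R)$. Let $\cJ$ be a family of at most $q/\alpha$ graphs of maximum degree at most $1/\alpha$. Suppose that
\begin{enumerate}[label=\rm(\roman*)]
\item each $J\in\cJ$ is partitioned into independent sets $X^J_1,\dots,X^J_r$ with $|X_i^J|=|V_i|$, and has no edges between $X_i^J$ and $X_j^J$ unless $ij\in E(R)$, and
\item $\sum_{J\in\cJ}e_J(X^J_i,X^J_j)\le(1-\alpha)pq^2$ for all $ij\in E(R)$.
\end{enumerate}
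Let $X_i$ be the disjoint union of the sets $X_i^J$. Let $\Omega$ be a set of at most $q^2$ pairs $(v,\omega)$, each consisting of a vertex $v\in V_i$ and a function $\omega\colon X_i\to[0,1/\alpha]$ for some $i$. Then there is a packing $\phi$ of $\cJ$ into $G$ with $\phi(X_i^J)=V_i$ for all $i$ and $J$, such that every such pair $(v,\omega)\in\Omega$ satisfies
\[\omega(\phi^{-1}(v))=\omega(X_i)/q\pm\alpha q.\]
\end{theorem}

\subsection{Simple results about trees}

\begin{proposition}\label{prop:tree}
Let $T$ be a rooted tree.
\begin{enumerate}[label=\rm(\roman*)]
\item If $s\ge1$ and $|T|\ge2\Delta^3s$, then some vertex $x$ of depth at least $3$ satisfies $s\le|T(x)|\le\Delta s$.
\item If $|T|\ge4\Delta^8$, then $T$ has a leaf $\ell$ and a set $C$ of at least $|T|/\Delta^8$ vertices of degree at most $2$ such that the root, $\ell$ and the vertices of $C$ are pairwise at distance at least $7$.
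\end{enumerate}
\end{proposition}

\begin{proof}
(i) Some vertex $y$ of depth $3$ has $|T(y)|\ge(|T|-\Delta^3)/\Delta^3\ge s$. Let $x$ be a deepest vertex with $|T(x)|\ge s$. Then $x$ has depth at least $3$, and $|T(x)|\le1+(\Delta-1)s\le\Delta s$.

(ii) A ball of radius $6$ has at most $\Delta^7$ vertices, so there is a leaf $\ell$ of depth at least $7$. Choose $C$ maximal. At least half of the vertices of a tree have degree at most $2$, so $(|C|+2)\Delta^7\ge|T|/2$. Hence $|C|\ge|T|/\Delta^8$.
\end{proof}

\subsection{Extending partial embeddings}

Suppose that some vertices of a tree have been placed. We call a placed vertex \emph{open} if it has an unplaced neighbour. The next lemma is a version for many trees of the greedy embedding in~\cite[Section 3.5]{JKKO}.

\begin{lemma}\label{lem:extend}
Suppose $1/m\ll\beta\ll c,1/\Delta$. Let $\Gamma$ be a graph and let $W\sub V(\Gamma)$ with $|W|=m$, such that any two vertices of $\Gamma$ have at least $cm$ common neighbours in $W$. Let $\cF$ be a family of trees with at most $\beta m$ vertices each and at most $\beta m^2$ vertices in total. Suppose that some vertices of each tree have been placed injectively, not necessarily in $V(\Gamma)$, so that
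\begin{enumerate}[label=\rm(e\arabic*)]
\item no unplaced vertex has two placed neighbours, and
\item all open vertices lie in $V(\Gamma)$, and no vertex of $\Gamma$ carries more than $\beta m$ of them.
\end{enumerate}
Then the remaining vertices can be placed in $W$, injectively for each tree, so that the tree edges incident to them are mapped to distinct edges of $\Gamma$. Moreover, at most $\beta^{1/3}m$ edges of $\Gamma$ are covered at each vertex.
\end{lemma}

\begin{proof}
We treat the components formed by the unplaced vertices one after another, each in breadth-first order. Call a vertex of $W$ \emph{full} once it has received at least $\beta^{1/2}m$ new vertices. We never place a vertex at a full vertex. So at most $\Delta(\beta^{1/2}m+1+\beta m)\le\beta^{1/3}m$ edges of $\Gamma$ are ever covered at a vertex. Also, there are never more than $\beta^{1/2}m$ full vertices.

By (e1), the next vertex to be placed has at most two placed neighbours. At least $cm$ vertices of $W$ are adjacent to the images of all of these. We exclude those which are full, are used by the current tree, or are joined to one of these images by a covered edge. This excludes at most $(\beta^{1/2}+\beta+2\beta^{1/3})m<cm$ vertices, so we can continue.
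\end{proof}

\section{Covering parts of graphs with trees}\label{sec:cover}

In this section and the next we cover two graphs $H$ and $B$ using only a few edges of a third graph $\Gamma$. We call $(U,W,H,B,\Gamma)$ an \emph{$(n,\rho,\kappa,c)$-frame} if $U,W$ are disjoint sets and $H,B,\Gamma$ are edge-disjoint graphs such that
\begin{enumerate}[label=\rm(F\arabic*)]
\item $V(H)=U\cup W$, $|U\cup W|=n$ and $m:=|W|\ge\kappa n$,
\item $B$ is bipartite with classes $U$ and $W$, and $\Delta(B)\le2\rho n$, and
\item $V(\Gamma)=W$, and any two vertices of $\Gamma$ have at least $cm$ common neighbours.
\end{enumerate}
The following lemma treats the case when $H$ is sparse. The sets $A_F$ will allow us to keep a subtree away from the rest of its tree, and the spare edges take care of parities.

\begin{lemma}\label{lem:cover}
Suppose $1/n\ll\eta\ll\rho\ll\kappa\ll\beta\ll c,1/\Delta$. Let $(U,W,H,B,\Gamma)$ be an $(n,\rho,\kappa,c)$-frame, let $m:=|W|$, and let $m+6\Delta(H)\le t\le m^{3/2}$. Let $\cF$ be a family of rooted trees, and let $W\sub A_F\sub U\cup W$ for each $F\in\cF$. Suppose that
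\begin{enumerate}[label=\rm(c\arabic*)]
\item every $u\in U$ has $d_B(u)\ge\rho^4n$, and one edge of $B$ at $u$ is declared \emph{spare},
\item $H$ has an orientation in which all outdegrees are at most $\eta n$,
\item the root of each $F$ has been placed in $A_F$, and no vertex carries more than $\eta n$ roots,
\item any three vertices lie together in $A_F$ for at least $t$ trees $F$, and
\item $\kappa m^2/t\le|F|\le\beta m$ for all $F\in\cF$, and $\sum_{F\in\cF}|F|\le\beta m^2$.
\end{enumerate}
Then the placement of the roots extends to a packing of $\cF$ into $H\cup B\cup\Gamma$ such that
\begin{enumerate}[label=\rm(C\arabic*)]
\item each $F$ uses only vertices of $A_F$,
\item all edges of $H$ and all non-spare edges of $B$ are covered, and
\item at most $\beta^{1/3}m$ edges of $\Gamma$ are covered at each vertex.
\end{enumerate}
If $t\ge2n$, then we can ensure that the spare edges are covered as well.
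\end{lemma}

\begin{proof}
By (c5), each $F\in\cF$ has at least $\kappa\sqrt m$ vertices. Let $\ell_F$ and $C_F$ be given by Proposition~\ref{prop:tree}(ii), and call the vertices of $C_F$ \emph{centres}. Note that
\begin{equation}\label{eq:centres}
|C_F|\ge\frac{\kappa^3n^2}{\Delta^8t}>\frac{4\rho n^2}{t}.
\end{equation}
We will cover the edges of $H\cup B$ by small subtrees around the roots, the centres and the leaves $\ell_F$, and then apply Lemma~\ref{lem:extend}.

Call $F$ \emph{available} for a set $S$ of at most three vertices if $S\sub A_F$ and $F$ does not yet use any vertex of $S$. In Steps 1--3 below, a tree will use a vertex $v$ only if its root lies at $v$ or it covers an edge of $H\cup B$ at $v$. So by (c4), the number of trees available for $S$ is always at least
\begin{equation}\label{eq:avail}
t-3(\eta n+\Delta(H)+2\rho n)\ge t/2.
\end{equation}

We use two operations. To \emph{close} a tree vertex placed at $u\in U$, we place each of its unplaced neighbours at a vertex of $W$ which its tree does not yet use, along an uncovered non-spare edge of $B$ at $u$.

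The second operation, a \emph{move at $v$}, is given either one uncovered edge $vw_1$ or two uncovered edges $vw_1,vw_2$. Among the trees available for the ends of these edges, choose one with the fewest placed centres. Place a new centre $x$ of this tree at $v$, and a neighbour of $x$ at $w_1$. If $x$ has a second neighbour and $vw_2$ was given, place that neighbour at $w_2$. Thus a move always covers $vw_1$.

We will make at most $e(H)+e(B)\le2\rho n^2$ moves. By \eqref{eq:avail}, the chosen tree has at most $4\rho n^2/t$ placed centres. So by \eqref{eq:centres} a new centre always exists.

\step{1}{Covering $H$}
First close all roots which lie in $U$. Fix an orientation as in (c2), and consider each vertex $v$ in turn. As long as some edge of $H$ directed towards $v$ is uncovered, make a move at $v$ with two such edges, or with one if only one is left. After each move, close those of the newly placed vertices which lie in $U$.

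We check that closing is always possible. This step has at most $e(H)\le\eta n^2$ moves. So by \eqref{eq:avail}, no tree has more than $2\eta n^2/t+1$ centres placed during it. As $t\ge\kappa n$, each tree uses at most
\[\Delta+1+(2\Delta+1)(2\eta n^2/t+1)\le\rho^4n/2\]
vertices. At a given $u\in U$ we close at most $\eta n$ roots and, by (c2), at most $\eta n$ neighbours of centres. A centre at $u$ needs closing only after a move with a single edge, which happens at most once. So at most $2\Delta\eta n+1$ edges of $B$ at $u$ are covered in this step. By (c1), a suitable edge always remains.

\step{2}{Covering the non-spare edges of $B$}
Consider each $u\in U$ in turn. As long as some non-spare edge $uw_1$ of $B$ is uncovered, make a move at $u$ with $uw_1$ and $uw_2$. Here $uw_2$ is another uncovered non-spare edge of $B$ if there is one, and is the spare edge at $u$ otherwise. In the latter case this is the last move at $u$. All neighbours of the new centres are placed in $W$, so no closing is needed.

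\step{3}{Covering the spare edges}
We carry out this step only if $t\ge2n$. For each uncovered spare edge $uw$ with $u\in U$, choose a tree $F$ which is available for $\{u,w\}$ and whose leaf $\ell_F$ is unplaced. Such a tree exists by \eqref{eq:avail}, since $|U|<t/2$. Place $\ell_F$ at $u$ and its neighbour at $w$.

\step{4}{Completing the trees}
The placed vertices of $F$ form subtrees, each of which lies within distance $2$ of the root, of $\ell_F$ or of a centre. Distinct subtrees are at distance at least $3$, so (e1) holds.

All open vertices lie in $W$. A vertex $w\in W$ carries at most $\eta n$ roots, at most $\eta n$ vertices placed along edges of $H$ directed away from $w$, at most $2\rho n$ vertices placed along edges of $B$, and at most one open centre. These include all the open vertices at $w$, and their number is less than $\beta m$. So (e2) holds, and Lemma~\ref{lem:extend} completes the packing inside $\Gamma$.
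\end{proof}

\section{Iteration lemma}\label{sec:iter}

We now show that if the trees are small, then $H$ can be an arbitrary graph. By (i3) below, the trees have slightly more edges than $H\cup B$, and the excess goes into $\Gamma$.

\begin{lemma}\label{lem:iter}
Suppose $1/n\ll\eta\ll\rho\ll\kappa\ll\beta\ll c,1/\Delta$. Let $(U,W,H,B,\Gamma)$ be an $(n,\rho,\kappa,c)$-frame, let $m:=|W|$, and let $\cF$ be a family of rooted trees. Suppose that
\begin{enumerate}[label=\rm(i\arabic*)]
\item in $B\cup\Gamma$, any two vertices of $U\cup W$ have at least $\rho^3n$ common neighbours in $W$,
\item $\eta n\le|F|\le\Delta\eta n$ for all $F\in\cF$, and the roots have been placed in $U\cup W$ so that no vertex carries more than $\sqrt n$ of them, and
\item $\beta m^2/4\le e(\cF)-e(H)-e(B)\le\beta m^2/2$.
\end{enumerate}
Then the placement of the roots extends to a packing of $\cF$ into $H\cup B\cup\Gamma$ which covers all of $H\cup B$, and covers at most $2\beta^{1/3}m$ edges of $\Gamma$ at each vertex.
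\end{lemma}

\begin{proof}
Note that $|\cF|=O(n)$. Write $K:=B\cup\Gamma$.

\step{1}{Approximate covering}
As long as the uncovered part of $H$ has a subgraph $D$ of minimum degree at least $\Delta\eta n$, we embed a new tree $F$ almost entirely into $D$. Only the at most $\Delta^2$ edges of $F$ which meet a child of the root will be mapped to $K$. Thus $O(n)$ edges of $K$ are covered in the whole step. By (i3), we cannot run out of trees.

Call a vertex \emph{busy} if more than $\sqrt n$ edges of $K$ at it are covered. There are $O(\sqrt n)$ busy vertices, and we never place a child or grandchild of a root at one of them. Together with (i2), this ensures that $O(\sqrt n)$ edges of $K$ are covered at each vertex.

Suppose that the root of $F$ lies at $v$. By (i1),
\[\sum_{w\in N_K(v)\cap W}|N_K(w)\cap V(D)|=\sum_{y\in V(D)}|N_K(v)\cap N_K(y)\cap W|\ge\rho^3n|D|.\]
Hence at least $\rho^3n/2$ vertices $w\in N_K(v)\cap W$ have at least $\rho^3|D|/2\ge\rho^3\eta n$ neighbours in $V(D)$ in the graph $K$. Place the children of the root at such vertices $w$, and then the grandchildren in $V(D)$, along uncovered edges of $K$. Each time there are linearly many candidates, of which $O(\sqrt n)$ are excluded. Since $D$ has minimum degree at least $|F|$, we can place the rest of $F$ greedily along edges of $D$, in order of increasing depth.

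\step{2}{Covering the remainder}
Let $H',B',\Gamma'$ be the uncovered parts of $H,B,\Gamma$ after Step 1, and let $\cF'$ consist of the trees not yet embedded. Then $(U,W,H',B',\Gamma')$ is an $(n,\rho,\kappa,c/2)$-frame, and $d_{B'}(u)\ge\rho^4n$ for all $u\in U$ by (i1).

Repeatedly delete a vertex of minimum degree from $H'$, and direct its remaining edges away from it. This gives an orientation of $H'$ with outdegrees at most $\Delta\eta n$. In particular $e(H')+e(B)\le2\rho n^2$. Since
\[e(\cF')=\big(e(\cF)-e(H)-e(B)\big)+e(H')+e(B)-O(n),\]
(i3) gives $\beta m^2/5\le\sum_{F\in\cF'}|F|\le\beta m^2$. So $t:=|\cF'|$ satisfies
\[7n\le\frac{\beta m^2}{5\Delta\eta n}\le t\le m^{3/2},\]
and every $F\in\cF'$ has $\kappa m^2/t\le\eta n\le|F|\le\beta m$.

We can therefore apply Lemma~\ref{lem:cover} to $\cF'$, with $\Delta\eta$ and $c/2$ in place of $\eta$ and $c$, with $A_F:=U\cup W$, and with arbitrary spare edges. As $t\ge2n$, we cover all of $H'\cup B'$. Altogether at most $\beta^{1/3}m+O(\sqrt n)\le2\beta^{1/3}m$ edges of $\Gamma$ are covered at each vertex.
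\end{proof}

\section{Decompositions into small rooted trees}\label{sec:small}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Choose constants with $1/n\ll\eta\ll\rho\ll\kappa\ll\beta\ll c,1/\Delta$, and place each root at its assigned vertex.

\step{1}{Preparing the host graph}
Let $m_i:=\lfloor(2\kappa)^in\rfloor$, and let $\Lambda$ be maximal with $m_\Lambda\ge n^{1/3}$. Then $\Lambda\ge2$ and $m_\Lambda=O(n^{1/3})$. Partition $V(G)$ at random into $W_0,\dots,W_\Lambda$ with $|W_i|=m_i$ for $i\ge1$, so that $|W_0|\ge(1-3\kappa)n$. By the inequalities of Hoeffding and Markov, we may assume that
\begin{enumerate}[label=(W\arabic*)]
\item any two vertices of $G$ have at least $c|W_i|/2$ common neighbours in $W_i$, for all $0\le i\le\Lambda$, and
\item at least half of the trees in $\cF$ have their root in $W_0$.
\end{enumerate}

Let $U_1:=V(G)\sm W_1$, and let $U_i:=W_{i-1}$ for $2\le i\le\Lambda$. Put $n_i:=|U_i\cup W_i|$. Then $n_1=n$, $m_i\ge\kappa n_i$ and $\sum_{i\ge2}n_i\le5\kappa n$.

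Let $B_i$ contain each edge of $G[U_i,W_i]$ independently with probability $\rho$. Only the edges between $W_1$ and $W_2$ are eligible for two of these graphs. For such an edge we make the two events mutually exclusive, so the $B_i$ are edge-disjoint. By (W1) and Hoeffding's inequality, we may assume the following for all $i\in[\Lambda]$.
\begin{enumerate}[label=(W\arabic*),start=3]
\item $\Delta(B_i)\le2\rho n_i$, and in $B_i\cup G[W_i]$ any two vertices of $U_i\cup W_i$ have at least $\rho^3n_i$ common neighbours in $W_i$.
\end{enumerate}
Define
\[R_\Lambda:=G[W_\Lambda]\qquad\text{and}\qquad R_{i-1}:=G[W_{i-1}]\cup B_i\cup R_i\quad\text{for }2\le i\le\Lambda.\]
After the $i$th iteration, all uncovered edges will lie in $R_i$.

\step{2}{Preparing the trees}
We now cut off the leaves needed at the very end, and families $\cF_2,\dots,\cF_\Lambda$ of subtrees for the later iterations. Each leaf or subtree is taken from a different tree of $\cF$ whose root lies in $W_0$. We call these trees \emph{donors}.

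For $v\in W_\Lambda$, let
\[k_v:=\lfloor d_{R_\Lambda}(v)/2-\beta m_\Lambda/3\rfloor,\]
which is positive by (W1). For each $v\in W_\Lambda$ take $k_v$ donors. From each of them remove a leaf of depth at least $4$, and place its parent at $v$. We say that these leaves are \emph{pending at $v$}.

Let $f_i:=\sum_vk_v+\sum_{j>i}e(\cF_j)$. We choose $\cF_\Lambda,\dots,\cF_2$ in this order so that
\begin{equation}\label{eq:budget}
\beta m_i^2/4\le e(R_i)-f_i\le\beta m_i^2/2\qquad\text{for all }i\in[\Lambda].
\end{equation}
For $i=\Lambda$ this holds by the choice of the $k_v$. Suppose that it holds for some $i\ge2$. Start with $\cF_i=\emptyset$, so that
\[e(R_{i-1})-f_{i-1}\ge e(G[W_{i-1}])\ge cm_{i-1}^2/4.\]
By Proposition~\ref{prop:tree}(i), a new donor $F$ has a vertex $x$ of depth at least $3$ with $\eta n_i\le|F(x)|\le\Delta\eta n_i$. Add $F(x)$ to $\cF_i$, and remove the descendants of $x$ (but not $x$ itself) from $F$. Repeat until $e(R_{i-1})-f_{i-1}\le\beta m_{i-1}^2/2$. Each subtree has fewer than $\beta m_{i-1}^2/4$ edges, so \eqref{eq:budget} then holds for $i-1$.

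Throughout this process $e(\cF_i)\le e(R_{i-1})-f_i\le n_i^2$, and so $|\cF_i|\le2n_i/\eta$. Place the roots of the trees in $\cF_i$ in $W_i$, as evenly as possible, so that each vertex receives $O(1)$ of them.

In total we need at most $10\kappa n/\eta+m_\Lambda^2\le11\kappa n/\eta$ donors. There are enough, since by (W2) at least $cn/(4\Delta\eta)$ trees have their root in $W_0$.

What is left of a donor has exactly two placed vertices, and they are at distance at least $3$. These remainders have at most $11\Delta\kappa n^2\le\beta|W_0|^2$ vertices in total, and no vertex of $G$ carries more than $2\sqrt n$ of their placed vertices. So by (W1) and Lemma~\ref{lem:extend}, applied with $G$ and $W_0$ in place of $\Gamma$ and $W$, we can place all their other vertices in $W_0$. Every edge covered in this way meets $W_0$ and avoids $W_1$, so it does not lie in $B_1\cup R_1$.

Everything removed from a donor will be placed outside $W_0$. Hence it will not clash with the remainder of that donor. Let $\cF_1$ consist of all the trees in $\cF$ which are not donors.

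\step{3}{The iteration}
For $i=1,\dots,\Lambda$ in turn, we pack $\cF_i$ into $G[U_i\cup W_i]$. At the start of the $i$th iteration, the uncovered edges will form the edge-disjoint union of $B_i$, $R_i$ and some graph $H_i$ on $U_i\cup W_i$. This is true for $i=1$.

The number of uncovered edges always equals the number of tree edges still to be embedded. Therefore
\[e(\cF_i)-e(H_i)-e(B_i)=e(R_i)-f_i.\]
By (W1) and (W3), $(U_i,W_i,H_i,B_i,G[W_i])$ is an $(n_i,\rho,\kappa,c/2)$-frame satisfying (i1). Condition (i2) holds for $\cF_i$ by assumption or by construction, and (i3) is \eqref{eq:budget}.

Lemma~\ref{lem:iter} thus packs $\cF_i$ so as to cover $H_i\cup B_i$. The only other edges it covers lie in $G[W_i]$, and there are at most $2\beta^{1/3}m_i$ of these at each vertex. If $i<\Lambda$, we continue with the uncovered part of $G[W_i]$ as $H_{i+1}$.

\step{4}{Placing the pending leaves}
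Write $m:=m_\Lambda$. The uncovered edges now form a graph $G'$ on $W_\Lambda$ such that
\begin{equation}\label{eq:final}
e(G')=\sum_{v\in W_\Lambda}k_v\qquad\text{and}\qquad d_{G'}(v)=2k_v\pm2\beta^{1/3}m\quad\text{for all }v\in W_\Lambda.
\end{equation}
Moreover, any two vertices have at least $cm/4$ common neighbours in $G'$.

Let $X,Y$ be a partition of $W_\Lambda$. There are at least $cm|X||Y|/4$ paths of length two in $G'$ with one end in $X$ and the other in $Y$. Each of them contains an edge between $X$ and $Y$, and each such edge lies on at most $m$ of them. So
\[e_{G'}(X,Y)\ge c|X||Y|/4\ge cm\min\{|X|,|Y|\}/8.\]
By \eqref{eq:final}, the numbers $d_{G'}(v)-2k_v$ sum to zero, so their sum over $X$ is at most $2\beta^{1/3}m\min\{|X|,|Y|\}$. It follows that
\[2e(G'[X])=\sum_{v\in X}d_{G'}(v)-e_{G'}(X,Y)\le2\sum_{v\in X}k_v.\]
This is Hall's condition for matching each edge of $G'$ to a leaf pending at one of its ends. (Equivalently, it is Hakimi's condition~\cite{Hak} for an orientation with outdegrees $k_v$.) By \eqref{eq:final}, such a matching uses every pending leaf. Place each leaf at the other end of its edge. This completes the decomposition.
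\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Decompositions into trees}

\begin{theorem}\label{thm:trees}
Theorem~\ref{thm:main} holds when $\cH=\emptyset$.
\end{theorem}

\begin{proof}
Choose constants with
\[1/n\ll\eps\ll\eps'\ll\alpha\ll1/r\ll\rho\ll\zeta\ll\eta\ll\beta\ll\delta,1/\Delta\]
such that $r$ and $z:=\zeta r$ are integers. Let $q:=\lfloor n/r\rfloor$. Conditions (ii)--(iv) imply that $p\ge\delta$ and $|\cT|\le n/\delta$.

\step{1}{Preparing the host graph}
Partition $V(G)$ at random into \emph{clusters} $V_1,\dots,V_r$ of size $q$ or $q+1$. By Hoeffding's inequality, we may assume that in each cluster every vertex has $(p\pm2\eps)q$ neighbours and any two vertices have $(p^2\pm2\eps)q$ common neighbours. By Proposition~\ref{prop:codeg}, all pairs of clusters are $(\eps',p)$-super-regular.

Call $V_1,\dots,V_z$ \emph{inner} and the other clusters \emph{outer}. Let $W$ and $U$ be the unions of the inner and of the outer clusters respectively, and let $m:=|W|=\zeta n\pm z$. A pair of distinct clusters is \emph{outer} if both are outer, and \emph{crossing} if exactly one is.

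The approximate packing will cover about $x_1$ edges in crossing pairs and about $x_2$ edges in outer pairs, where
\[x_1:=z(r-z)(p-\rho)q^2\qquad\text{and}\qquad x_2:=\binom{r-z}{2}(p-2\alpha)q^2.\]
Let $f:=e(G)-x_1-x_2$. Then $f=pm^2/2\pm2\rho n^2$, and so $\delta m^2/4\le f\le m^2$.

\step{2}{Cutting the trees}
Root the trees arbitrarily. Using Proposition~\ref{prop:tree}(i), remove from one tree $T$ after another a subtree $T(x)$ with $\eta m\le|T(x)|\le\Delta\eta m$. Stop as soon as at least $f$ vertices have been removed in total. We call these subtrees \emph{large pieces}, and the trees they come from \emph{special}. The number of special trees lies between $\delta m/(4\Delta\eta)$ and $2\zeta n/\eta$. Fix a family $\cP$ of $\lceil60m/\delta^3\rceil$ large pieces.

The other trees, of which there are at least $(1+\delta)n/2$, are \emph{ordinary}. In an ordinary tree $T$, take a longest path $v_0v_1\dots v_L$, and note that $L\ge11$. Delete the edges $v_4v_5$ and $v_{L-5}v_{L-4}$. The components containing $v_0$ and $v_L$ are the two \emph{small pieces} of $T$. We root them at $v_4$ and $v_{L-4}$, and call $v_0$ and $v_L$ their \emph{marked leaves}. Since the path is longest, each small piece has depth $4$, and hence at most $\Delta^5$ vertices.

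For every $T\in\cT$, the \emph{body} $T^\circ$ is the tree that remains when the pieces of $T$ are removed. The \emph{anchor} of a piece is the vertex of the body adjacent to its root. By construction,
\begin{equation}\label{eq:bodies}
\sum_{T\in\cT}e(T^\circ)=x_1+x_2\pm O(n).
\end{equation}

\step{3}{Distributing the bodies among the clusters}
We first choose the sets $I_T\sub V(T^\circ)$ which will be placed in $W$. For special $T$, let $I_T:=\emptyset$. For ordinary $T$, we want $I_T$ to be an independent set of size at most $(z-2)q$ which contains no anchor, and we require that
\begin{equation}\label{eq:IT}
\sum_{T\in\cT}\sum_{x\in I_T}d_{T^\circ}(x)=x_1\pm\Delta.
\end{equation}

To achieve this, note that the smaller colour class of $T^\circ$ has at most $(1-\delta)n/2$ vertices and meets every edge. Take its $(z-2)q$ vertices of largest degree, or the whole class if it is smaller than this. As $(z-2)q\ge(1-\delta/4)\zeta n$, we have taken at least a $2\zeta(1+\delta/2)$ proportion of the class. After discarding anchors, we obtain a set with degree sum at least $2\zeta(1+\delta/2)e(T^\circ)-2\Delta$.

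The ordinary bodies have at least $e(G)-2\zeta n^2/\eta-O(n)\ge(1-\delta/4)pn^2/2$ edges in total. So the degree sums of these sets add up to at least $\zeta pn^2\ge x_1$. Deleting vertices from the sets one at a time yields \eqref{eq:IT}.

For each $T\in\cT$, split $I_T$ into $z$ \emph{inner classes} of size at most $q$, the first two of which are empty. Split $V(T^\circ)\sm I_T$ into $r-z$ independent \emph{outer classes} of size at most $q$, of which the first $\lceil\delta(r-z)/2\rceil$ are empty. This is possible because splitting the two colour classes separately needs at most $(1-\delta)n/q+2$ non-empty sets.

Independently for each $T$, match the inner classes to the inner clusters and the outer classes to the outer clusters uniformly at random. A cluster is \emph{free} for $T$ if it receives an empty class. The \emph{home} of $T$ is the cluster which receives the first outer class. If $T$ is ordinary, then its two small pieces are given distinct \emph{targets}, namely the clusters which receive the first two inner classes. Every large piece has target $V_1$.

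We may assume that
\begin{enumerate}[label=(A\arabic*)]
\item every crossing pair is assigned $(p-\rho)q^2\pm n^{5/3}$ edges of the bodies, and every outer pair is assigned $(p-2\alpha)q^2\pm n^{5/3}$ such edges,
\item every outer cluster is the home of at least $(q+1)/2$ ordinary trees, and
\item any three clusters are simultaneously free for at least $2m$ of the trees whose piece lies in $\cP$.
\end{enumerate}
Indeed, by symmetry, \eqref{eq:bodies} and \eqref{eq:IT}, the expectations in (A1) are within $O(n)$ of the stated main terms. The expectation in (A2) is at least $(1+\delta)q/2$. The expectation in (A3) is at least $(\delta/3)^3|\cP|>2.2m$, since all inner clusters are free for a special tree. So all three properties follow from Hoeffding's inequality.

\step{4}{Packing the bodies}
Pad the classes with isolated vertices so that each has the size of its cluster. By (A1), we can apply Theorem~\ref{thm:EJ} to the padded bodies, with $\eps'$ in place of $\eps$ and with $R$ formed by the crossing and outer pairs. For every $v\in V_i$, we put into $\Omega$ the pairs $(v,\omega)$ with the following functions $\omega$: the indicator function of the anchors in $X_i$ and, for each $ij\in E(R)$, the function counting the neighbours of a vertex in $X_j$. We then discard the padding.

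No edge inside $W$ has been covered. Let $H$ consist of the uncovered edges inside $U$, and let $B$ consist of the uncovered edges between $U$ and $W$. By (A1) and the choice of $\Omega$, all uncovered degrees in a crossing pair are $(\rho\pm2\alpha)q$, and all uncovered degrees in an outer pair are at most $4\alpha q$. Hence
\begin{enumerate}[label=(B\arabic*)]
\item $\Delta(H)\le4\alpha qr+q\le2n/r$ and $\Delta(B)\le2\rho n$,
\item in $B$, every $u\in U$ has at least $\rho q/2$ neighbours in each inner cluster, and
\item all anchors lie in $U$, and no vertex carries more than $\alpha q+O(1)\le2\alpha q$ of them.
\end{enumerate}

\step{5}{Attaching the pieces}
For each piece in turn, place its root in its target, so that it is joined to its anchor by an uncovered edge of $B$. By (B2) and (B3), there are always at least $\rho q/4$ choices. We take one which carries the fewest roots so far. There are $O(n)$ pieces, so each vertex receives $O(1)$ roots. Delete the edges just covered from $B$. Every $u\in U$ still has at least $\rho q/4$ neighbours in each inner cluster.

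Each ordinary tree has two small pieces. So by (A2), we can assign to the vertices $u\in U$ distinct small pieces $P_u$, where $P_u$ comes from a tree whose home contains $u$. For each $u\in U$, choose a \emph{spare edge} $uw_u$ of $B$ such that $w_u$ lies in the target of $P_u$ and does not carry the root of $P_u$. By again making a least used choice each time, we ensure that every vertex occurs as $w_u$ only $O(1)$ times.

\step{6}{Covering all edges which meet $U$}
Obtain $\Gamma$ from $G[W]$ by deleting the edges inside clusters. Then $(U,W,H,B,\Gamma)$ is an $(n,\rho,\zeta/2,\delta^2/2)$-frame. For $F\in\cP$, let $A_F$ be the union of the clusters which are free for the tree containing $F$.

We apply Lemma~\ref{lem:cover} to $\cP$ with $t:=2m$, and with $2/r$, $\zeta/2$, $\delta^2/2$ in place of $\eta$, $\kappa$, $c$. Conditions (c1) and (c3) were ensured in Step 5. Condition (c2) and the bound $t\ge m+6\Delta(H)$ follow from (B1), and (c4) is (A3). Finally, (c5) holds because $\zeta\ll\eta\ll\beta\ll\delta,1/\Delta$. This embeds the pieces in $\cP$, each disjointly from its body, and covers all of $H\cup B$ except for some of the spare edges.

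For each spare edge $uw_u$ which is still uncovered, place the marked leaf of $P_u$ at $u$ and its parent at $w_u$. This parent is at distance $3$ from the root of $P_u$. For each inner cluster $V_j$, now apply Lemma~\ref{lem:extend} to the small pieces with target $V_j$, with $G[V_j]$ and $V_j$ in place of $\Gamma$ and $W$. This is possible because $G[V_j]$ is entirely uncovered, the pieces have $O(n)$ vertices in total, and each vertex of $V_j$ carries $O(1)$ open vertices.

The home and the two targets of an ordinary tree are distinct clusters which are free for it. If both of its marked leaves lie in its home, then they lie at different vertices. So every ordinary tree is now embedded.

\step{7}{Covering the remaining edges}
All edges which meet $U$ are now covered. Let $G'$ be the uncovered part of $G[W]$. By (C3), any two vertices of $G'$ have at least $\delta^2m/2-2\beta^{1/3}m\ge\delta^2m/4$ common neighbours.

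It remains to embed the large pieces outside $\cP$. By (iv), they have exactly $e(G')$ edges in total. Each has between $\eta m$ and $\Delta\eta m$ vertices, their bodies avoid $W$, and each vertex of $W$ carries $O(1)$ of their roots. Theorem~\ref{thm:small}, applied to $G'$ with $c:=\delta^2/4$, completes the decomposition.
\end{proof}

\subsection{Removing the other graphs}\label{sec:H}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose constants with $1/n\ll\eps\ll\alpha\ll\delta,1/\Delta$. Move $\lceil\delta n/2\rceil$ trees from $\cT$ to $\cH$, so that now $|\cT|\ge(1/2+\delta/3)n$. Define $p_1$ by $e(\cH)=(1-\alpha)p_1\binom n2$, and let $p_2:=p-p_1$. Every tree in the original family $\cT$ has at least $\delta n-1$ edges, so $p_1\ge\delta^2/2$ and $p_2\ge\delta/2$.

Put each edge of $G$ independently into $G_1$ with probability $p_1/p$, and into $G_2$ otherwise. By Hoeffding's inequality, we may assume that $G_i$ is $(2\eps,p_i)$-quasi-random for $i=1,2$. Theorem~\ref{thm:KKOT} packs $\cH$ into $G_1$ and leaves a graph of maximum degree at most $4\alpha n$.

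Adding this leftover to $G_2$ changes each degree and each codegree by at most $8\alpha n$. The resulting graph is therefore $(\alpha^{1/2},p_2)$-quasi-random, and it has exactly $e(\cT)$ edges. By Theorem~\ref{thm:trees}, applied with $\delta/3$ in place of $\delta$, it decomposes into $\cT$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABCHPT} P.~Allen, J.~B\"ottcher, D.~Clemens, J.~Hladk\'y, D.~Piguet and A.~Taraz, \emph{The tree packing conjecture for trees of almost linear maximum degree}, arXiv:2106.11720.

\bibitem{ABCT} P.~Allen, J.~B\"ottcher, D.~Clemens and A.~Taraz, \emph{Perfectly packing graphs with bounded degeneracy and many leaves}, arXiv:1906.11558.

\bibitem{BKLO} B.~Barber, D.~K\"uhn, A.~Lo and D.~Osthus, \emph{Edge-decompositions of graphs with high minimum degree}, Adv. Math. \textbf{288} (2016), 337--385.

\bibitem{BHPT} J.~B\"ottcher, J.~Hladk\'y, D.~Piguet and A.~Taraz, \emph{An approximate version of the tree packing conjecture}, Israel J. Math. \textbf{211} (2016), 391--446.

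\bibitem{DLR} R.~A.~Duke, H.~Lefmann and V.~R\"odl, \emph{A fast approximation algorithm for computing the frequencies of subgraphs in a given graph}, SIAM J. Comput. \textbf{24} (1995), 598--620.

\bibitem{EJ} S.~Ehard and F.~Joos, \emph{A short proof of the blow-up lemma for approximate decompositions}, Combinatorica \textbf{42} (2022), 771--819; arXiv:2001.03506.

\bibitem{GKLMO} S.~Glock, D.~K\"uhn, A.~Lo, R.~Montgomery and D.~Osthus, \emph{On the decomposition threshold of a given graph}, J. Combin. Theory Ser. B \textbf{139} (2019), 47--127.

\bibitem{GL} A.~Gy\'arf\'as and J.~Lehel, \emph{Packing trees of different order into $K_n$}, Combinatorics (Keszthely, 1976), Colloq. Math. Soc. J\'anos Bolyai \textbf{18}, North-Holland, 1978, 463--469.

\bibitem{Hak} S.~L.~Hakimi, \emph{On the degrees of the vertices of a directed graph}, J. Franklin Inst. \textbf{279} (1965), 290--308.

\bibitem{Hoe} W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

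\bibitem{JM} B.~Janzer and R.~Montgomery, \emph{Packing the largest trees in the tree packing conjecture}, J. Eur. Math. Soc. (2026), doi:10.4171/JEMS/1794.

\bibitem{JKKO} F.~Joos, J.~Kim, D.~K\"uhn and D.~Osthus, \emph{Optimal packings of bounded degree trees}, J. Eur. Math. Soc. \textbf{21} (2019), 3573--3647; arXiv:1606.03953.

\bibitem{KS} P.~Keevash and K.~Staden, \emph{Ringel's tree packing conjecture in quasirandom graphs}, arXiv:2004.09947.

\bibitem{KKOT} J.~Kim, D.~K\"uhn, D.~Osthus and M.~Tyomkyn, \emph{A blow-up lemma for approximate decompositions}, Trans. Amer. Math. Soc. \textbf{371} (2019), 4655--4742; arXiv:1604.07282.

\bibitem{KKO} F.~Knox, D.~K\"uhn and D.~Osthus, \emph{Edge-disjoint Hamilton cycles in random graphs}, Random Structures Algorithms \textbf{46} (2015), 397--445.

\bibitem{MPS} R.~Montgomery, A.~Pokrovskiy and B.~Sudakov, \emph{A proof of Ringel's conjecture}, Geom. Funct. Anal. \textbf{31} (2021), 663--720.

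\bibitem{Rin} G.~Ringel, \emph{Problem 25}, Theory of Graphs and its Applications (Smolenice, 1963), Prague, 1964.

\end{thebibliography}

\end{document}
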